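\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dof}{\textbf}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Universal finitary codes from a stack of bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey, Holroyd, Peres and Romik showed in 2005 that a given Bernoulli
process is the image of every fully supported Bernoulli process on a given
alphabet, with entropy larger by at least $\varepsilon$, under one and the
same finitary map, whose coding length has exponential tails. We give a
short proof of their theorem. Unbiased bits extracted from the source are
pushed on a stack, and are popped to produce the target. The resulting code
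has the further property that it looks only into the past.
\end{abstract}

\section{Introduction}

Let $\A=\{1,\dots,a\}$ and $\B=\{1,\dots,b\}$ be alphabets, with $a\ge2$.
For a probability vector $p$ on $\A$, the \dof{Bernoulli shift} $B(p)$ is
the space $\A^\Z$ with the product measure $\PP_p=p^\Z$ and the left shift.
Its entropy is $h(p)=-\sum_i p(i)\log p(i)$. All logarithms are to base~2.

Consider a measurable map $\varphi:\Omega\to\B^\Z$, defined on a measurable
shift-invariant set $\Omega\subseteq\A^\Z$. It is
\dof{translation-equivariant} if it commutes with the shift. Such a map is
a \dof{homomorphism} from $B(p)$ to $B(q)$ if $\PP_p(\Omega)=1$ and it
carries $\PP_p$ to $\PP_q$. Its \dof{coding length} $N_\varphi(x)$ is the
least $N\in\N$ such that $\varphi(x')_0=\varphi(x)_0$ for every
$x'\in\Omega$ agreeing with $x$ on $[-N,N]$, and it is \dof{finitary} if
such an $N$ exists for every $x\in\Omega$. A sequence \dof{decays
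exponentially} if its $n$th term is at most $cd^n$ for some $c>0$ and
$0<d<1$. A non-negative random variable $\xi$ has \dof{exponential tails}
if $\PP(\xi>n)$ decays exponentially.

Finitary homomorphisms from $B(p)$ to $B(q)$, for any $p,q$ with
$h(p)>h(q)$, were first constructed by Keane and Smorodinsky \cite{ks}.
Serafin \cite{serafin} obtained a coding length with finite mean, and
Iwanik and Serafin \cite{is} obtained every moment of order less than two.
Harvey, Holroyd, Peres and Romik \cite{hhpr} then obtained exponential
tails, with a map that is \dof{source-universal}: it does not depend on
$p$. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}\label{main}
Let $q$ be a probability vector on $\B$, and let $\varepsilon>0$. There are
a measurable set $\Omega\subseteq\A^\Z$ and a finitary
translation-equivariant map $\varphi:\Omega\to\B^\Z$ with the following
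property. Whenever $p$ is a probability vector on $\A$ with positive
entries and $h(p)\ge h(q)+\varepsilon$, the map $\varphi$ is a homomorphism
from $B(p)$ to $B(q)$, and $N_\varphi$ has exponential tails under $\PP_p$.

Moreover, all this remains true if the window $[-N,N]$ in the definition of
$N_\varphi$ is replaced by $[-N,0]$.
\end{thm}

The last sentence is not in \cite{hhpr}, and comes at no extra cost.
One-sided finitary codes between Bernoulli shifts go back to del Junco
\cite{deljunco}. We do not treat the extension to Markov chains that is
outlined in \cite{hhpr}.

\medskip
We keep the overall plan of \cite{hhpr}. The source is cut into blocks at
rare markers, each block is turned into unbiased bits by the method of
Elias \cite{elias}, and the bits are turned into samples of $q$ by the
method of Knuth and Yao \cite{ky}. The difficulty is to deliver the bits
where they are needed, since the number of bits a sample needs depends on
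the bits it reads. In \cite{hhpr} infinitely many simulators search for
unused bits at the same time. Their analysis involves priority rules,
stochastic domination, mass transport, the ergodic theorem, and a separate
estimate of how far a simulator travels.

Here there is one simulator, which moves from left to right and keeps its
spare bits on a \dof{stack}. Two facts replace the analysis just described.
First, an infinite stack of unbiased bits remains such a stack after every
operation, so a simulator that starts with one produces exact samples.
Second, the newest bits are used first, so the initial stack has no effect
on a sample unless, by the end of that sample, more bits have been popped
than pushed. The entropy gap makes this exponentially unlikely. As we
always start at a finite time, we also avoid the size-biased central block
of \cite{hhpr} and the formulas of Abramov and Kac.

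The devices we use have precedents. Matching last-in, first-out, as
brackets are matched, is the idea of Meshalkin's code \cite{meshalkin}.
Nicoara and Popa \cite{np} recently used it to send Elias's bits to
prescribed positions, in the construction of a measurable isomorphism; the
entropy identity in our Lemma~\ref{extract} appears there for words of
fixed length. Sampling by popping a stack of random bits is familiar in
bits-back data compression; see \cite{tbb}. Starting ever earlier until the
initial state is irrelevant is coupling from the past \cite{pw}, which van
den Berg and Steif \cite{bs} used to construct finitary codes.

\section{Simulations}

This section contains the two conversions, to and from unbiased bits. Both
come from writing a number in binary. We write $|w|$ for the length of a
word $w$, and $H$ for the Shannon entropy of a random variable.

\subsection{From unbiased bits to the target}

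The following is due to Knuth and Yao \cite{ky}, who have 2 in place of 3.

\begin{lemma}\label{sample}
Let $m\in\N$. There is a set of finite bit strings, called \dof{codewords},
none a prefix of another, and a map $S$ from the codewords to $\B^m$, such
that an infinite sequence of independent unbiased bits almost surely begins
with a codeword $C$, and:
\begin{enumerate}
\item $S(C)$ has distribution $q^m$;
\item $T=|C|$ has exponential tails, and $\EE T\le mh(q)+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in\B^m$ with $q^m(y)>0$, write $q^m(y)=\sum_{k\in K_y}2^{-k}$,
where $K_y\subseteq\{0,1,2,\dots\}$. List the terms of all these sums in
non-increasing order, and lay half-open intervals of these lengths end to
end, so that they tile $[0,1)$. An interval of length $2^{-k}$ then starts
at a multiple of $2^{-k}$, so it consists of the numbers whose binary
expansion begins with a certain string of $k$ bits. Make this string a
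codeword, and let $S$ send it to the $y$ from which the term came. Since the
intervals tile $[0,1)$, no codeword is a prefix of another, and $C$ exists
almost surely.

Now $\PP(S(C)=y,\,T=k)$ is $2^{-k}$ if $k\in K_y$, and is zero otherwise.
This gives (i), and also $\PP(T=k)\le b^m2^{-k}$. If $k_y=\min K_y$, then
$2^{-k_y}\le q^m(y)\le2^{1-k_y}$, so
\[
\sum_{k\in K_y}k2^{-k}\le k_y\,q^m(y)+\sum_{j\ge0}j2^{-k_y-j}
\le(k_y+2)\,q^m(y)\le\big(3-\log q^m(y)\big)\,q^m(y).
\]
Sum over $y$ to get the bound on $\EE T$.
\end{proof}

\subsection{From the source to unbiased bits}

For $t\ge2$ let $\pi$ be the word $21\cdots1$ of length $t$. Two
occurrences of $\pi$ cannot overlap. Let $\mathcal W$ be the set of words
over $\A$ that end with $\pi$ and contain no other occurrence of it.

Given $p$ with positive entries, let $W$ be the word obtained by reading
independent samples of $p$ until $\pi$ first appears, and let
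$\lambda=|W|$. Thus $\PP(W=w)=\prod_i p(w_i)$ for $w\in\mathcal W$. We have
$\lambda\ge t$, and $\lambda$ has exponential tails because
$\PP(\lambda>jt)\le(1-p(2)p(1)^{t-1})^j$. Put
\[
\delta_t=\sup_{\ell\ge t}\frac{2(a+1)\log(a\ell+2)}{\ell},
\]
and note that $\delta_t\to0$ as $t\to\infty$. The map $F$ below is the
variant of Elias's procedure \cite{elias} used in \cite{hhpr}.

\begin{lemma}\label{extract}
There is a map $F$ from $\mathcal W$ to the finite bit strings such that,
for every $p$ with positive entries, $V=|F(W)|$ satisfies:
\begin{enumerate}
\item given $(\lambda,V)$, the string $F(W)$ is uniform on $\{0,1\}^V$;
\item $V$ has exponential tails, and
$\EE V\ge(h(p)-\delta_t)\,\EE\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put two words of $\mathcal W$ in the same class if each letter occurs
equally often in both. Using the binary expansion of its cardinality, split
each class into cells whose sizes are distinct powers of 2. On a cell of
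size $2^v$, let $F$ be any bijection onto $\{0,1\}^v$.

Let $G$ be the vector consisting of the $a$ letter counts of $W$ together
with $V$. Knowing $G$ is the same as knowing the cell of $W$. The words in
a cell are equally likely, so given $G$, the word $W$ is uniform on a cell
of size $2^V$. As $G$ determines $(\lambda,V)$, this proves (i). It also
shows that $H(W)=H(G)+\EE V$. By Wald's identity,
\[
H(W)=\EE\sum_{i=1}^{\lambda}\big(-\log p(W(i))\big)=h(p)\,\EE\lambda,
\]
where $W(i)$ is the $i$th letter of $W$. It remains to bound $H(G)$.

Since $2^V\le a^\lambda$, each of the $a+1$ coordinates $\xi$ of $G$ is an
integer in $[0,a\lambda]$. In particular $V$ has exponential tails. The
weights $1/((k+1)(k+2))$, $k\ge0$, sum to 1, so Gibbs' inequality gives
\[
H(\xi)\le\EE\log\big((\xi+1)(\xi+2)\big)\le2\,\EE\log(a\lambda+2).
\]
Adding these bounds and using $\lambda\ge t$, we get
$H(G)\le\delta_t\,\EE\lambda$.
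\end{proof}

\section{Construction of the homomorphism}

\noindent\textbf{Step 0: Parameters.} Put $\gamma=h(q)+\varepsilon/2$. Take
$t=m^2$ and $\alpha=1/m+1/t$, where $m\ge2$ is so large that
\begin{equation}\label{choice}
\alpha\,(mh(q)+3)<\gamma\qquad\text{and}\qquad\delta_t<\varepsilon/2 .
\end{equation}
This is possible because $\alpha(mh(q)+3)\to h(q)$ as $m\to\infty$. Fix the
codewords and the maps $S$ and $F$ for these values of $m$ and $t$. None of
these choices involves $p$.

\medskip\noindent\textbf{Step 1: Blocks and pieces.} A site $i\in\Z$ is a
\dof{marker} of $x\in\A^\Z$ if $(x_{i-t+1},\dots,x_i)=\pi$. We consider only
those $x$ whose markers are unbounded in both directions. A \dof{block} is
an interval $(r,r']$ between consecutive markers. Its \dof{word}
$(x_{r+1},\dots,x_{r'})$ lies in $\mathcal W$. Cut each block, starting from
its left end, into \dof{pieces} of $m$ sites, the last of which may be
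shorter.

\medskip\noindent\textbf{Step 2: Runs.} A \dof{stack} is a finite or
infinite bit string, whose beginning we call its top. To \dof{push} a
string is to attach it on top. To \dof{pop} is to remove the codeword with
which the stack begins, and return it. If the stack does not begin with a
codeword, the pop \dof{fails} and the stack is emptied.

A \dof{run} from a marker $s$ starts with some initial stack and treats the
blocks to the right of $s$ in order. In a block with word $w$ it does the
following.
\begin{itemize}
\item For each piece, from left to right, it pops once. If a codeword $c$
is returned, it writes $S(c)$ on the piece, dropping any final symbols that
do not fit. If the pop fails, it leaves the piece blank.
\item It then pushes $F(w)$.
\end{itemize}
The \dof{empty run} from $s$ is the one whose initial stack is empty.

\begin{lemma}\label{compare}
Compare the empty run from $s$ with a second run from $s$.
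\begin{enumerate}
\item A pop that succeeds in the empty run returns the same codeword in the
second run.
\item Suppose that the second run never fails. If a pop fails in the empty
run, then by the end of that pop the second run has removed more bits than
it has pushed.
\end{enumerate}
\end{lemma}

\begin{proof}
In the second run, call the pushed bits \emph{new} and the bits of the
initial stack \emph{old}. The new bits always lie above the old ones. We
claim that the new part of the stack always equals the stack of the empty
run. This holds initially and is preserved by a push. At a pop, if the new
part begins with a codeword, then both runs remove that codeword, which
gives (i). If not, the empty run fails and is left with nothing. The second
run also loses all its new bits, since it either fails or removes a
codeword that reaches into the old part. This proves the claim. In the
situation of (ii), the second run has now removed every bit pushed so far
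and at least one old bit.
\end{proof}

\noindent\textbf{Step 3: The map.} If $s'<s$ are markers, then the empty run
from $s'$, once it has passed $s$, is a run from $s$. So by
Lemma~\ref{compare}(i), two empty runs never write different symbols at the
same site. Let $\Omega$ be the set of those $x$, with markers unbounded in
both directions, for which every site is written by some empty run. For
$x\in\Omega$, let $\varphi(x)_i$ be the symbol written at $i$.

The set $\Omega$ and the map $\varphi$ are measurable. The construction
makes no reference to an origin, so $\Omega$ is shift-invariant and
$\varphi$ is translation-equivariant. The symbols $x_{s-t+1},\dots,x_0$
determine that $s<0$ is a marker, the operations from $s$ up to the pop for
the piece containing 0, and the position of 0 in that piece. Therefore
\begin{equation}\label{window}
N_\varphi(x)\le t-1-s\quad\text{if the empty run from $s$ writes at $0$,}
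\end{equation}
even with the one-sided window. In particular $\varphi$ is finitary.

\section{Proof of Theorem \ref{main}}

Fix $p$ as in the theorem, and let $x$ have law $\PP=\PP_p$. Almost surely
its markers are unbounded in both directions. By \eqref{choice} and
Lemmas~\ref{sample} and~\ref{extract},
\begin{equation}\label{drift}
\alpha\,\EE T<\gamma<\frac{\EE V}{\EE\lambda}.
\end{equation}
Thus, per site, the demand for bits is below $\gamma$ and the supply is
above it.

Given $n\in\N$, let $R_0<R_1<\cdots$ be the markers in $[-n+t-1,\infty)$.
They cut $x_{-n},x_{-n+1},\dots$ into the words
\[
W_0=(x_{-n},\dots,x_{R_0}),\qquad
W_k=(x_{R_{k-1}+1},\dots,x_{R_k})\quad(k\ge1).
\]
Each is obtained by reading fresh samples until $\pi$ appears, so they are
independent copies of $W$. Put $\lambda_k=|W_k|$ and $V_k=|F(W_k)|$. The
\dof{reference run} is the run from $R_0$ whose initial stack is an
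infinite sequence of independent unbiased bits, independent of $x$.

\begin{lemma}\label{reference}
Almost surely the reference run never fails. Given $(R_k)_{k\ge0}$, the
codewords $C_1,C_2,\dots$ it returns are independent copies of $C$, and the
symbols $(Y_i)_{i>R_0}$ it writes are independent with distribution $q$.
\end{lemma}

\begin{proof}
Condition on $(\lambda_k,V_k)_{k\ge0}$. This fixes the markers $R_k$, and
hence the pieces and the order of the pushes and pops. By
Lemma~\ref{extract}(i), the strings to be pushed are now independent and
uniform, with fixed lengths.

We claim that after each operation the stack is an infinite sequence of
independent unbiased bits, and that the stack, the codewords already
returned and the strings not yet pushed are all independent. A push clearly
preserves this. So does a pop: such a stack almost surely begins with a
codeword, distributed as $C$, and given that codeword the bits below it are
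still independent and unbiased. Hence the $C_j$ are independent copies of
$C$. The $S(C_j)$ are then independent with distribution $q^m$, and the
$Y_i$ are obtained by deleting a fixed set of their coordinates.
\end{proof}

We use the following standard form of Cram\'er's bound
\cite[Section 2.2]{dz}. If $\xi_1,\xi_2,\dots$ are non-negative and i.i.d.\
with exponential tails, then for each $\eta>0$ the probability that
$|\xi_1+\dots+\xi_k-k\,\EE\xi_1|>\eta k$ decays exponentially in $k$.

\begin{lemma}\label{tail}
Let $\Gamma_n$ be the event that $R_0<0$ and the empty run from $R_0$
writes at $0$. Then $1-\PP(\Gamma_n)$ decays exponentially.
\end{lemma}

\begin{proof}
By \eqref{drift} there is $\kappa>0$ with $\kappa\,\EE\lambda<1$ and
$\kappa\,\EE V>\gamma$. Put $K=\lfloor\kappa n\rfloor$ and
$J=\lfloor\alpha n\rfloor+1$. By Cram\'er's bound, \eqref{drift} and
Lemma~\ref{reference}, each of the inequalities
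\[
\sum_{k=0}^K\lambda_k\le n,\qquad
\sum_{k=1}^KV_k\ge\gamma n,\qquad
\sum_{j=1}^J|C_j|\le\gamma n
\]
fails with a probability that decays exponentially in $n$. Suppose that all
three hold.

The first says that $R_K<0$. So $R_0<0$, and by the second, at least
$\gamma n$ bits are pushed before the pop for the piece containing 0. The
pieces treated before that one lie in $(-n,0)$. At most $n/m$ of them have
length $m$. At most $n/t$ are shorter, since each short piece ends a
different block, and blocks have length at least $t$. So the pop in
question is among the first $J$. By the third inequality, the reference run
has removed at most $\gamma n$ bits by the end of it.
Lemma~\ref{compare}(ii) now shows that this pop succeeds in the empty run.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a site $i$. By translation invariance, for $n>|i|$ the empty run from
$R_0$ writes at $i$ with probability $\PP(\Gamma_{n+i})$, which tends to 1
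as $n\to\infty$. Hence $\PP(\Omega)=1$.

Let $I\subset\Z$ be a non-empty finite set. With probability tending to 1,
we have $R_0<\min I$ and the empty run from $R_0$ writes at every site of
$I$. In that case $\varphi(x)_i=Y_i$ for all $i\in I$, by
Lemma~\ref{compare}(i). Given $R_0<\min I$, the law of $(Y_i)_{i\in I}$ is
$q^I$, by Lemma~\ref{reference}. Letting $n\to\infty$, we see that
$(\varphi(x)_i)_{i\in I}$ has law $q^I$. So $\varphi$ is a homomorphism from
$B(p)$ to $B(q)$.

Finally, since $R_0\ge-n+t-1$, \eqref{window} gives $N_\varphi\le n$ on
$\Gamma_n\cap\Omega$, with either window. By Lemma~\ref{tail}, $N_\varphi$
has exponential tails.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item Our rate of decay is poor when $\varepsilon$ is small, because
markers are then very rare. For fixed $q$, how does the best rate
achievable by a source-universal homomorphism behave as $\varepsilon\to0$?
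\item It is asked in \cite{hhpr} whether a single finitary map can be an
isomorphism onto $B(q)$ from two different Bernoulli sources. Our
construction does not address this, since it discards the letter counts and
the bits that stay buried in the stack.
\end{enumerate}

\end{document}
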